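\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Large values of bifurcating autoregressive models]{A short proof of the phase transition for large values of bifurcating autoregressive models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bansaye and Bitseki Penda computed the growth rate of the number $Z_n[a_n,\infty)$ of individuals above a high level in a stable Gaussian bifurcating autoregressive process. They showed that it changes form when one of the two coefficients exceeds one. We give a short elementary proof, in which the lower bounds of both regimes come from a single application of Chebyshev's inequality to disjoint subtrees.

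When one coefficient exceeds one, the argument gives almost sure convergence, which had been left open, and it covers a wider range of levels. We also reprove the two accompanying large deviation theorems for a random lineage, and determine the growth of the maximal value.
\end{abstract}

\maketitle

\section{Introduction}

A bifurcating autoregressive (BAR) process assigns a real number to each vertex of the binary tree, the number at a child being a noisy multiple of the number at its parent. We label vertices by finite words in $0$ and $1$, so that $\varnothing$ is the root and $\GG_n=\{0,1\}^n$ is generation $n$. Let $(\eta_{u0},\eta_{u1})$, indexed by the words $u$, be i.i.d.\ Gaussian pairs with standard marginals and correlation $\rho\in(-1,1)$. Let $X_\varnothing$ be a real random variable independent of them. The process is given by
\begin{equation}\label{eq:bar}
X_{u0}=\alpha X_u+\eta_{u0},\qquad X_{u1}=\beta X_u+\eta_{u1},
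\end{equation}
where, by symmetry, we may order the coefficients as $\alpha\geq\beta\geq0$.

Cowan and Staudte \cite{CS} used the case $\alpha=\beta$ to model measurements on dividing cells. Guyon \cite{G} proved laws of large numbers for unequal coefficients, with a view to detecting cellular aging, and Bercu, de Saporta and G\'egout-Petit \cite{BSG} studied the estimation of the parameters by martingale methods. These works concern typical individuals. Individuals with exceptionally large values were counted by Bansaye and Bitseki Penda \cite{BB}, who found a phase transition at $\alpha=1$. Theirs is the only earlier proof that we know.

Theorems \ref{thm:1}--\ref{thm:4} below contain the four theorems of \cite{BB} and carry the same numbers. Throughout, references to \cite{BB} are to the arXiv version of December 2019. Our proofs use only textbook probability.

\subsection{Stability and the value along a random lineage}
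We condition on the root and assume that $X_\varnothing=x_0$ is a constant. Almost sure statements proved for every $x_0$ then hold for every initial law.

Put $\bar0=\alpha$ and $\bar1=\beta$. For a word $w=w_1\cdots w_k$ with $k\geq1$, set
\[
\Pi(w)=\prod_{i=1}^k\bar w_i,\qquad A(w)=\Big(\sum_{j=1}^k\prod_{i=j+1}^k\bar w_i^{\,2}\Big)^{1/2}\geq1 .
\]
Iterating \eqref{eq:bar} gives
\begin{equation}\label{eq:dec}
X_{uw}=\Pi(w)X_u+A(w)\,\xi_{u,w},
\end{equation}
where $\xi_{u,w}$ is a linear combination of $\eta_{uw_1},\eta_{uw_1w_2},\dots,\eta_{uw}$. These belong to different pairs, so $\xi_{u,w}$ is standard Gaussian.

Now descend the tree by tossing fair coins, independently of $X$. The values $Y_n$ met on the way satisfy $Y_0=x_0$ and $Y_n=\theta_nY_{n-1}+\ep_n$. Here $\Theta=(\theta_n)_{n\geq1}$ is i.i.d., equal to $\alpha$ or $\beta$ according to the coin, and $(\ep_n)$ is an independent i.i.d.\ standard Gaussian sequence. Write $\Pi_n$ and $A_n$ for the values of $\Pi$ and $A$ at the vertex reached in generation $n$, with $\Pi_0=1$ and $A_0=0$. Given $\Theta$, the variable $Y_n$ is Gaussian with mean $\Pi_nx_0$ and variance $A_n^2$. The counts we study, and their means, are
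\begin{equation}\label{eq:mto}
Z_n[a,\infty)=\#\{u\in\GG_n:X_u\geq a\},\qquad \EE Z_n[a,\infty)=2^n\,\PP(Y_n\geq a).
\end{equation}

Let $\phi(q)=\EE\theta_1^q=(\alpha^q+\beta^q)/2$ for $q>0$. As in \cite{BB}, we distinguish two cases, and one of them is always assumed.

In the \emph{strictly stable case} $\alpha<1$, put $\sigma=(1-\alpha^2)^{-1/2}$ and $\sigma_k=\sigma(1-\alpha^{2k})^{1/2}$. Then
\begin{equation}\label{eq:A}
A(w)\leq\sigma\ \text{ for all }w,\qquad A(w)\geq\sigma_k\ \text{ if $w$ ends with $k$ zeros}.
\end{equation}

In the \emph{weakly stable case} $\alpha>1$ and $\alpha\beta<1$, the convex function $\phi$ is below $1$ just to the right of $0$ and tends to infinity. So there is a unique $\kappa>0$ with $\phi(\kappa)=1$, and
\[
\mu=\phi'(\kappa)=\tfrac12\big(\alpha^\kappa\log\alpha+\beta^\kappa\log\beta\big)>0,
\]
where $0\log0=0$. We also set $\gamma=\inf_{q>0}\phi(q)$.

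\subsection{Large deviations and local densities: the results}
The phase transition is the following pair of statements (Theorems \ref{thm:3} and \ref{thm:4}).
\begin{itemize}
\item[$i)$] In the strictly stable case, for $0\leq x<\sigma\sqrt{2\log2}$,
\[
\frac1n\log Z_n[x\sqrt n,\infty)\longrightarrow\log2-\frac{(1-\alpha^2)x^2}{2}\qquad\text{a.s.}
\]
\item[$ii)$] In the weakly stable case, for $1\leq c<e^\mu$,
\[
\frac1n\log Z_n[c^n,\infty)\longrightarrow\log2-\kappa\log c\qquad\text{a.s.}
\]
\end{itemize}
In \cite{BB}, statement $ii)$ is obtained in probability and for $1<c^\kappa<\min(2,1/\gamma)$, a range contained in ours by Remark \ref{rem:range}. Almost sure convergence is left open there.

The upper bounds follow from \eqref{eq:mto}, and the difficulty is in the lower bounds. For $i)$, the proof in \cite{BB} combines Guyon's law of large numbers with a strong law for triangular arrays. For $ii)$, it considers the words $w$ with $A(w)\geq c^n$ and bounds the variance of the proportion of them at which $X_w\geq c^n$. This needs an ergodic lemma along conditioned lineages and a combinatorial study of most recent common ancestors. The number of such words is estimated by Kesten's theorem \cite{K} and a bound on the time at which a random walk attains its maximum.

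We do not estimate correlations between individuals. A proportion lies in $[0,1]$, so its variance is at most its mean, however the individuals are correlated. It is therefore enough to average such proportions over many disjoint subtrees whose roots have non-negative values. We obtain these roots by taking about $\sqrt n$ steps with the contracting coefficient $\beta$, which erases the past at a cost of $2^{-\sqrt n}$. The result is Proposition \ref{prop:main}, from which $i)$ and $ii)$ follow by two choices of parameters. The complete proof of $i)$ and $ii)$ consists of Lemma \ref{lem:tilt} and Section \ref{sec:3}.

Section \ref{sec:2} also reproves the two theorems of \cite{BB} on the event $\{Y_n\geq a_n\}$. For the ancestral path, Gaussian regression replaces the discretized minimization problem of \cite{BB}. For the power tail, a short induction replaces Kesten's theorem.

Several ingredients are borrowed. Formula \eqref{eq:mto}, the selection of words with large $A(w)$, and the restart from non-negative individuals all appear in \cite{BB}. Averaging over independent subtrees is familiar from branching random walks; see Biggins \cite{B}. The change of measure in Lemma \ref{lem:tilt} is Cram\'er's, and the induction in Theorem \ref{thm:2} adapts the inductive proof of Lundberg's inequality; see \cite{AA} for background on both. Moment bounds like Lemma \ref{lem:mom} are standard. The threshold $e^\mu$ corresponds to the critical passage time for perpetuities in Buraczewski, Collamore, Damek and Zienkiewicz \cite{BCDZ}. When $\log\theta_1$ is non-arithmetic, their results give sharper estimates on $A_n$ than those proved here.

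\subsection{The maximal value}
Let $M_n=\max_{u\in\GG_n}X_u$. Almost surely, $M_n/\sqrt n\to\sigma\sqrt{2\log2}$ in the strictly stable case, as in \cite{BB}, and $n^{-1}\log M_n\to\log\alpha$ in the weakly stable case.

The second limit corrects Corollary 2 of \cite{BB}, which gives the value $(\log2)/\kappa$. The two agree only if $\beta=0$. For instance, $\alpha=3/2$ and $\beta=1/2$ give $\kappa=1$, but the Gaussian variables of generation $n$ have standard deviations at most $\sqrt n\,(3/2)^n$, so their maximum cannot grow like $2^n$. The four theorems of \cite{BB} are not affected.

\subsection{Notation}
We write $x_n\asymp y_n$ if $x_n/y_n$ stays between two positive constants for large $n$. The words $0^k$ and $1^k$ repeat one letter $k$ times. The standard Gaussian tail is $\Psi(t)=\PP(\ep_1\geq t)$. It satisfies $\Psi(1)>1/8$, $\log\Psi(t)\sim-t^2/2$ as $t\to\infty$, and
\begin{equation}\label{eq:psi}
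\Psi(t)\leq e^{-(t^2-s^2)/2}\,\Psi(s)\qquad(0\leq s\leq t).
\end{equation}
The last bound holds because $e^{t^2/2}\Psi(t)=(2\pi)^{-1/2}\int_0^\infty e^{-ty-y^2/2}\,dy$ is decreasing in $t$.

\section{Large deviations and ancestral paths of the random lineage}\label{sec:2}

In this section we take $Y_0=0$, as in \cite{BB}. Thus $\PP(Y_n\geq a\mid\Theta)=\Psi(a/A_n)$.

\subsection{Large deviations in the strictly stable case}

\begin{theorem}\label{thm:1}
Assume $\alpha<1$ and let $a_n\to\infty$. Then
\begin{equation}\label{eq:ld}
\lim_{n\to\infty}\frac1{a_n^2}\log\PP(Y_n\geq a_n)=-\frac{1-\alpha^2}{2}.
\end{equation}
If $\ell_n\geq0$ are integers with $n-\ell_n\to\infty$ and $\ell_n=o(\log a_n)$, then for every $\delta>0$,
\[
\PP\Big(\max_{0\leq\ell\leq\ell_n}\Big|\frac{Y_{n-\ell}}{a_n}-\alpha^\ell\Big|\leq\delta,\ \ \theta_{n-\ell_n}=\dots=\theta_n=\alpha\ \Big|\ Y_n\geq a_n\Big)\longrightarrow1 .
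\]
\end{theorem}

\begin{proof}
For $1\leq k<n$, let $B_k=\{\theta_{n-k+1}=\dots=\theta_n=\alpha\}$. By \eqref{eq:A},
\[
2^{-k}\,\Psi(a_n/\sigma_k)\leq\PP(Y_n\geq a_n)\leq\Psi(a_n/\sigma).
\]
Letting $n\to\infty$ and then $k\to\infty$ gives \eqref{eq:ld}. From now on write $\hP=\PP(\,\cdot\mid Y_n\geq a_n)$.

\smallskip
\emph{The environment.} We claim that $\hP(B_k)\to1$, both for fixed $k$ and for $k=\ell_n+1$. This is trivial if $\alpha=\beta$, so assume $\beta<\alpha$. Under $\hP$, the lineage passes through $w\in\GG_n$ with probability proportional to $\Psi(a_n/A(w))$. Outside $B_k$ we have $w=v10^j$ with $0\leq j<k$ and $v$ non-empty. Changing the last $1$ into $0$ gives a word $w'=v0^{j+1}$ with
\[
A(w')^2-A(w)^2=\alpha^{2j}(\alpha^2-\beta^2)A(v)^2\geq\alpha^{2k}(\alpha^2-\beta^2).
\]
Put $\lambda=(\alpha^2-\beta^2)/(2\sigma^4)$. Since $A\leq\sigma$, we get $A(w)^{-2}-A(w')^{-2}\geq2\lambda\alpha^{2k}$, and \eqref{eq:psi} yields
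\[
\Psi(a_n/A(w))\leq\exp(-\lambda\alpha^{2k}a_n^2)\,\Psi(a_n/A(w')).
\]
For each $j$ the map $w\mapsto w'$ is injective, so $\hP(B_k^c)\leq k\exp(-\lambda\alpha^{2k}a_n^2)$. This tends to $0$ whenever $k=o(\log a_n)$, which proves the claim.

\smallskip
\emph{The path.} Given $\Theta$, the sequence $Y$ is centered Gaussian under $\PP$. Regression on $Y_n$ gives
\[
Y_{n-\ell}=b_\ell Y_n+R_\ell,\qquad b_\ell=\theta_{n-\ell+1}\cdots\theta_n\,\frac{A_{n-\ell}^2}{A_n^2}\in[0,\sigma^2\alpha^\ell],
\]
where, given $\Theta$, the residual $R_\ell$ is centered, has variance at most $\sigma^2$, and is independent of $Y_n$. Hence
\[
\Big|\frac{Y_{n-\ell}}{a_n}-\alpha^\ell\Big|\leq\frac{|R_\ell|}{a_n}+\sigma^2\Big|\frac{Y_n}{a_n}-1\Big|+|b_\ell-\alpha^\ell| .
\]
We show that each term tends to $0$ in $\hP$-probability, uniformly in $\ell\leq\ell_n$.

The law of $R_\ell$ given $\Theta$ is the same under $\hP$ as under $\PP$. So Chebyshev's inequality gives
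\[
\hP\Big(\max_{\ell\leq\ell_n}|R_\ell|>\delta a_n\Big)\leq\frac{(\ell_n+1)\sigma^2}{\delta^2a_n^2}\longrightarrow0.
\]
For the second term, $Y_n\geq a_n$ under $\hP$, and \eqref{eq:psi} gives
\[
\hP\big(Y_n\geq(1+\delta)a_n\mid\Theta\big)=\frac{\Psi((1+\delta)a_n/A_n)}{\Psi(a_n/A_n)}\leq e^{-\delta a_n^2/\sigma^2}\longrightarrow0 .
\]
For the third, fix $k$ and work on $B_k$. If $\ell\geq k$, then $b_\ell$ and $\alpha^\ell$ both lie in $[0,\sigma^2\alpha^k]$. If $\ell<k$, then $A_{n-\ell}^2$ and $A_n^2$ both lie in $[\sigma_{k-\ell}^2,\sigma^2]$, so $|b_\ell-\alpha^\ell|\leq\alpha^\ell\sigma^2\alpha^{2(k-\ell)}\leq\sigma^2\alpha^k$. Thus $\max_\ell|b_\ell-\alpha^\ell|\leq\sigma^2\alpha^k$ on $B_k$. Since $\hP(B_k)\to1$ and $k$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Large deviations in the weakly stable case}
Here $\alpha>1$ and $\alpha\beta<1$. The next lemma is the only result of this section that is needed in Section \ref{sec:3}.

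\begin{lemma}\label{lem:tilt}
Let $1\leq c<e^\mu$. For all large $n$ and all $a\in[1,c^n]$,
\[
\PP(A_n\geq a)\geq\tfrac12(\alpha a)^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Reversing $\theta_1,\dots,\theta_n$ shows that $A_n^2$ has the law of $\Pi_0^2+\dots+\Pi_{n-1}^2$. Hence $\PP(A_n\geq a)\geq\PP(\tau<n)$, where $\tau=\inf\{j\geq0:\Pi_j\geq a\}$.

Under a new law $\QQ$, let the $\theta_j$ be i.i.d.\ and equal to $\alpha$ and $\beta$ with probabilities $\alpha^\kappa/2$ and $\beta^\kappa/2$. On events determined by $\theta_1,\dots,\theta_j$, this law has density $\Pi_j^\kappa$ with respect to $\PP$. Since $\Pi_\tau\leq\alpha a$,
\[
\QQ(\Pi_{n-1}\geq c^n)\leq\QQ(\tau<n)=\EE\big[\Pi_\tau^\kappa;\ \tau<n\big]\leq(\alpha a)^\kappa\,\PP(\tau<n).
\]
Under $\QQ$ the mean of $\log\theta_1$ is $\mu>\log c$, so the left side tends to $1$ by the law of large numbers.
\end{proof}

\begin{theorem}\label{thm:2}
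Assume $0<\beta<1<\alpha$ and $\alpha\beta<1$. Let $1\leq c<e^\mu$, and suppose that $1\leq a_n\leq c^n$ for large $n$. Then
\[
\PP(Y_n\geq a_n)\asymp\PP(A_n\geq a_n)\asymp a_n^{-\kappa}.
\]
\end{theorem}

\begin{remark}\label{rem:range}
If $\beta>0$, then $\gamma=\phi(\kappa_0)$ for some $\kappa_0>0$. The convex function $\log\phi$ lies above its tangent at $\kappa$, so $\log\gamma\geq\mu(\kappa_0-\kappa)>-\kappa\mu$. That is, $1/\gamma<e^{\kappa\mu}$. Hence Theorem \ref{thm:2} covers all sequences $a_n\to\infty$ with $a_n^\kappa n^{-3/2}\gamma^n\to0$, which is the hypothesis in \cite{BB} (where $\beta>0$ is also assumed). If $\beta=0$, then $e^{\kappa\mu}=2$. In both cases, $c^\kappa<\min(2,1/\gamma)$ implies $c<e^\mu$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The variable $Y_n$ has the law of $A_n\xi$, with $\xi$ standard Gaussian and independent of $A_n$. So $\PP(Y_n\geq a_n)\geq\Psi(1)\PP(A_n\geq a_n)$, and Lemma \ref{lem:tilt} gives both lower bounds. For the upper bounds it suffices to find $C$ such that
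\begin{equation}\label{eq:tail}
\PP(A_n\geq a)\leq Ca^{-\kappa}\qquad(n\geq0,\ a>0),
\end{equation}
since conditioning on $\xi$ then gives $\PP(Y_n\geq a)\leq Ca^{-\kappa}\EE|\xi|^\kappa$.

As $\phi(\kappa+1)>1$, we may set $D=\kappa/(\phi(\kappa+1)-1)>0$ and $f(a)=a^{-\kappa}-Da^{-\kappa-1}$. For $a>1$, convexity gives $(a-1)^{-\kappa}-\kappa(a-1)^{-\kappa-1}\leq a^{-\kappa}$. Therefore
\begin{equation}\label{eq:super}
\EE f\Big(\frac{a-1}{\theta_1}\Big)=(a-1)^{-\kappa}-(\kappa+D)(a-1)^{-\kappa-1}\leq f(a).
\end{equation}
The function $f$ is positive on $[2D,\infty)$. Choose $C$ so that $Cf\geq1$ on $[2D,2\alpha D+1]$. We prove by induction on $n$ that $\PP(A_n\geq a)\leq Cf(a)$ for all $a\geq2D$.

This is clear if $n=0$ or if $a\leq2\alpha D+1$. If $a>2\alpha D+1$, then $(a-1)/\theta_{n+1}\geq2D$. Using $A_{n+1}\leq\theta_{n+1}A_n+1$, the independence of $\theta_{n+1}$ and $A_n$, the induction hypothesis and \eqref{eq:super}, we get
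\[
\PP(A_{n+1}\geq a)\leq\PP\Big(A_n\geq\frac{a-1}{\theta_{n+1}}\Big)\leq C\,\EE f\Big(\frac{a-1}{\theta_{n+1}}\Big)\leq Cf(a).
\]
This proves \eqref{eq:tail} for $a\geq2D$. For $a<2D$ it is trivial, because $Ca^{-\kappa}\geq Cf(2D)\geq1$.
\end{proof}

\section{Local densities in the whole population}\label{sec:3}

The initial value $x_0$ is arbitrary again.

\subsection{Bounds common to both cases}
By \eqref{eq:mto}, Markov's inequality and the Borel--Cantelli lemma, every sequence $(a_n)$ satisfies
\begin{equation}\label{eq:up}
Z_n[a_n,\infty)\leq n^2\,2^n\,\PP(Y_n\geq a_n)\qquad\text{for all large $n$, a.s.}
\end{equation}
We also need a crude moment bound.

\begin{lemma}\label{lem:mom}
For each $q>0$ there is a constant $C$ such that, for all $n\geq0$,
\[
\EE|Y_n|^q\leq C(n+1)^{q+1}\max(1,\phi(q))^n.
\]
\end{lemma}

\begin{proof}
The variable $Y_n=\Pi_nx_0+\sum_{j=1}^n\theta_{j+1}\cdots\theta_n\ep_j$ is a sum of $n+1$ terms. Each has $q$-th absolute moment at most $(|x_0|^q+\EE|\ep_1|^q)\max(1,\phi(q))^n$. Now use $|y_0+\dots+y_n|^q\leq(n+1)^q\sum_j|y_j|^q$.
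\end{proof}

The following lower bound is the main step.

\begin{prop}\label{prop:main}
Let $k_n$ be integers and $s_n,t_n\geq0$ real numbers such that, for all large $n$,
\begin{equation}\label{eq:hyp}
k_n\geq1\qquad\text{and}\qquad 2^{n-k_n}\,\Psi(t_n)\geq4^{\sqrt n}.
\end{equation}
Then almost surely, for all large $n$,
\[
Z_n[s_nt_n,\infty)\geq2^{\,n-\sqrt n-5}\;\PP(A_{k_n}\geq s_n)\,\Psi(t_n).
\]
\end{prop}

\begin{proof}
We drop the index $n$ from $k,s,t$. Put $r=\lfloor\sqrt n\rfloor$ and $m=n-k-r$, which is positive by \eqref{eq:hyp}. We count individuals of the form $u1^rw$, with $u$ and $w$ in the sets
\[
U=\{u\in\GG_m:\beta^rX_u\geq-1\},\qquad T=\{w\in\GG_k:A(w)\geq s\}.
\]
The set $T$ is deterministic and $\#T=2^k\PP(A_k\geq s)$. We may assume that it is not empty.

First, $U$ contains at least half of $\GG_m$. Take $q=1$ in the strictly stable case and $q=\kappa$ in the weakly stable case, so that $\phi(q)\leq1$. Markov's inequality, used twice, and Lemma \ref{lem:mom} give
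\begin{equation}\label{eq:U}
\PP(\#U<2^{m-1})\leq2\,\PP(\beta^r|Y_m|>1)\leq2C(n+1)^{q+1}\beta^{qr}.
\end{equation}
This is summable in $n$, because $\beta<1$.

Next, for $u\in\GG_m$, consider the proportion
\[
F_u=\frac1{\#T}\,\#\big\{w\in T:\ \xi_{u,1^r}\geq1\ \text{ and }\ \xi_{u1^r,w}\geq t\big\}.
\]
If $u\in U$ and $w$ is counted in $F_u$, then \eqref{eq:dec} gives $X_{u1^r}\geq-1+A(1^r)\geq0$, and hence $X_{u1^rw}\geq A(w)t\geq st$. Therefore
\begin{equation}\label{eq:count}
Z_n[st,\infty)\geq\#T\sum_{u\in U}F_u .
\end{equation}

Each $F_u$ depends only on the noise at the strict descendants of $u$. So the variables $F_u$, $u\in\GG_m$, are independent of one another and of $U$. Since $\xi_{u,1^r}$ and $\xi_{u1^r,w}$ are independent, $F_u$ has mean $p=\Psi(1)\Psi(t)$. Since $0\leq F_u\leq1$, its variance is at most $p$. On the event $\{\#U\geq2^{m-1}\}$, Chebyshev's inequality and \eqref{eq:hyp} thus give
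\begin{equation}\label{eq:cheb}
\PP\Big(\sum_{u\in U}F_u<\frac{p\,\#U}{2}\ \Big|\ U\Big)\leq\frac4{p\,\#U}\leq\frac8{p\,2^m}\leq64\cdot2^{-\sqrt n}.
\end{equation}

By \eqref{eq:U}, \eqref{eq:cheb} and the Borel--Cantelli lemma, almost surely $\sum_{u\in U}F_u\geq p\,2^{m-2}\geq2^{m-5}\Psi(t)$ for all large $n$. Inserting this in \eqref{eq:count} and using $k+m\geq n-\sqrt n$ gives the result.
\end{proof}

\subsection{The strictly stable case}

\begin{theorem}\label{thm:3}
If $\alpha<1$ and $0\leq x<\sqrt{2\log2/(1-\alpha^2)}$, then
\[
\lim_{n\to\infty}\frac1n\log Z_n[x\sqrt n,\infty)=\log2-\frac{(1-\alpha^2)x^2}{2}\qquad\text{a.s.}
\]
\end{theorem}

\begin{proof}[Proof of the upper bound]
For $x=0$, use $Z_n[0,\infty)\leq2^n$. For $x>0$, the bounds $\Pi_n\leq1$ and $A_n\leq\sigma$ give $\PP(Y_n\geq x\sqrt n)\leq\Psi((x\sqrt n-|x_0|)/\sigma)$ for large $n$. By \eqref{eq:up}, for every $x>0$,
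\begin{equation}\label{eq:up1}
\limsup_{n\to\infty}\frac1n\log Z_n[x\sqrt n,\infty)\leq\log2-\frac{x^2}{2\sigma^2}\qquad\text{a.s.}\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of the lower bound]
Fix $k$ so large that $x^2/(2\sigma_k^2)<\log2$, and take
\[
k_n=k,\qquad s_n=\sigma_k,\qquad t_n=x\sqrt n/\sigma_k .
\]
Then $n^{-1}\log\Psi(t_n)\to-x^2/(2\sigma_k^2)$, so \eqref{eq:hyp} holds. Also $\PP(A_k\geq\sigma_k)\geq2^{-k}$ by \eqref{eq:A}. Proposition \ref{prop:main} gives
\[
\liminf_{n\to\infty}\frac1n\log Z_n[x\sqrt n,\infty)\geq\log2-\frac{x^2}{2\sigma_k^2}\qquad\text{a.s.},
\]
and we let $k\to\infty$.
\end{proof}

\begin{corollary}\label{cor:1}
If $\alpha<1$, then $M_n/\sqrt n\to\sqrt{2\log2/(1-\alpha^2)}$ almost surely.
\end{corollary}

\begin{proof}
For $x$ below this value, $Z_n[x\sqrt n,\infty)$ is eventually positive by Theorem \ref{thm:3}. For $x$ above it, the right side of \eqref{eq:up1} is negative, so the integer $Z_n[x\sqrt n,\infty)$ is eventually zero.
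\end{proof}

\subsection{The weakly stable case}

\begin{theorem}\label{thm:4}
Assume $\alpha>1$ and $\alpha\beta<1$. Let $1\leq c<e^\mu$, which includes every $c>1$ with $c^\kappa<\min(2,1/\gamma)$. Then
\[
\lim_{n\to\infty}\frac1n\log Z_n[c^n,\infty)=\log2-\kappa\log c\qquad\text{a.s.}
\]
\end{theorem}

\begin{proof}[Proof of the upper bound]
Combine \eqref{eq:up} with $\PP(Y_n\geq c^n)\leq c^{-qn}\EE|Y_n|^q$ and Lemma \ref{lem:mom}. For every $c\geq1$ and $q\geq\kappa$, this gives
\begin{equation}\label{eq:up2}
\limsup_{n\to\infty}\frac1n\log Z_n[c^n,\infty)\leq\log\big(2\phi(q)\big)-q\log c\qquad\text{a.s.}
\end{equation}
Now take $q=\kappa$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Take
\[
k_n=n-\lceil3\sqrt n\,\rceil,\qquad s_n=c^n,\qquad t_n=1,
\]
so that \eqref{eq:hyp} holds. Choose $c_1\in(c,e^\mu)$. For large $n$ we have $c^n\leq c_1^{k_n}$, so Lemma \ref{lem:tilt} gives $\PP(A_{k_n}\geq c^n)\geq\frac12(\alpha c^n)^{-\kappa}$. By Proposition \ref{prop:main}, almost surely for all large $n$,
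\[
Z_n[c^n,\infty)\geq2^{-\sqrt n-9}\,\alpha^{-\kappa}\,(2/c^\kappa)^n .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:2}
If $\alpha>1$ and $\alpha\beta<1$, then $n^{-1}\log M_n\to\log\alpha$ almost surely.
\end{corollary}

\begin{proof}
If $c>\alpha$, the right side of \eqref{eq:up2} is at most $\log2+q\log(\alpha/c)$, which is negative for large $q$. So $M_n<c^n$ eventually. Conversely, apply Proposition \ref{prop:main} with $k_n=n-\lceil3\sqrt n\,\rceil$, $s_n=\alpha^{k_n-1}$ and $t_n=1$. Since $A(0^k)\geq\alpha^{k-1}$, the lower bound it gives is positive. So $M_n\geq\alpha^{k_n-1}$ eventually.
\end{proof}

\begin{remark}
The formula of Theorem \ref{thm:4} fails for every $c>e^\mu$. Indeed, the derivative in $q$ of the right side of \eqref{eq:up2} at $q=\kappa$ is then $\mu-\log c<0$, so some $q>\kappa$ gives a strictly smaller upper bound. This explains why, for $\beta>0$, the growth of $M_n$ is not found by solving $\log2-\kappa\log c=0$.
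\end{remark}

\end{document}
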